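# The strength of gluing ultrafilters and of extending dense open filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hayut and Poveda that the full gluing property is equiconsistent with a strong cardinal. We show that $(2^\kappa)^+$-directedness of the Rudin–Keisler order at a measurable cardinal, a classical consequence of $\kappa$-compactness, is equiconsistent with $o(\kappa)=\kappa^{++}$. In contrast, if $\kappa$ is measurable and the dense open filter of every $\kappa$-distributive forcing of size $\kappa$ extends to a countably complete ultrafilter, then there is an inner model with a Woodin cardinal.

## 1. Introduction

A *measure* on $\kappa$ is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Given an elementary embedding $j:V\to M$, an ordinal $\eta$ is a *seed* for a measure $U$ if $U=\{X\subseteq\kappa:\eta\in j(X)\}$.

Following Hayut and Poveda [HP1], a measurable cardinal $\kappa$ has the *$\lambda$-gluing property* if, for every sequence $\langle U_\alpha:\alpha<\lambda\rangle$ of measures on $\kappa$, there are $j:V\to M$ with $\operatorname{crit}(j)=\kappa$ and ${}^\kappa M\subseteq M$, and an increasing sequence $\langle\eta_\alpha:\alpha<\lambda\rangle$ in which $\eta_\alpha$ is a seed for $U_\alpha$. It has the *full gluing property* if this holds for all $\lambda$.

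The Rudin–Keisler order on measures is *$\lambda$-directed* if any fewer than $\lambda$ measures have a common upper bound. The largest possible degree of directedness is $(2^\kappa)^+$.

These properties come from the study of *$\kappa$-compactness*, the assertion that every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Gitik [G4] used $\kappa$-compactness to build one Prikry-type forcing that absorbs every $\kappa$-distributive forcing of size $\kappa$. His construction first extends the dense open filters of these forcings to measures, and then glues the measures (see [HP1, §3]). We study the strength of each step.

### Previous results

* Kunen and Comfort–Negrepontis proved that $\kappa$-compactness implies $(2^\kappa)^+$-directedness (see [HP2, §1]).
* Hayut and Poveda [HP1] derived full gluing from strong compactness, and from $2$-extendibility with arbitrarily large targets. A strong cardinal is a lower bound, by work of Gitik [G2, Ha]. They conjectured that this lower bound is exact [HP1, §8].
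* They showed that $\omega$-gluing is equiconsistent with $o(\kappa)=\omega_1$ [HP1]. In [HP2] they showed that $\lambda^+$-directedness is equiconsistent with $o(\kappa)=\lambda^+$ for regular $\lambda<\kappa$, and $\kappa^+$-directedness with $o(\kappa)=\kappa$. These results glue at most $\kappa$ measures.
* Benhamou, Gitik and Hayut asked for the strength of extending all the dense open filters [BGH, Question 1]. They obtained the lower bound $o(\kappa)\ge\kappa^++1$.

### New results

**Theorem A.** *The existence of a cardinal with the full gluing property is equiconsistent with the existence of a strong cardinal.*

**Theorem B.** *The following are equiconsistent over ZFC.*

1. *There is $\kappa$ with $o(\kappa)=\kappa^{++}$.*
2. *There is a measurable $\kappa$ whose Rudin–Keisler order is $(2^\kappa)^+$-directed.*
3. *There is a measurable $\kappa$ whose Rudin–Keisler order is $\kappa^{++}$-directed.*
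4. *There is a measurable $\kappa$ with the $\kappa^{++}$-gluing property.*

**Theorem C.** *Suppose there is no inner model with a Woodin cardinal, and let $\kappa$ be measurable. Then there is a $\kappa$-distributive forcing $Q$ of size $\kappa$ such that no countably complete ultrafilter on $Q$ contains all the dense open subsets of $Q$.*

By [BGH, Theorem 13], no tree Prikry forcing on $\kappa$ projects onto the completion of this $Q$. Thus the extension step in Gitik's construction is strictly stronger, in consistency strength, than any amount of gluing. Theorem C is a lower bound, and the exact strength of the extension property remains open.

Sections 2–4 prove the upper bounds in Theorems A and B. The main idea is that an inverse limit of complete Boolean algebras is complete even when the bonding maps are not complete. This supplies a Prikry-type forcing at every limit stage of a gluing construction, with no analysis of the measures being glued. Section 5 proves the lower bound in Theorem B, and Section 6 proves Theorem C.

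## 2. Inverse limits

In Sections 2–4, an *algebra* is a complete Boolean algebra with $0\ne1$. A *morphism* is a Boolean homomorphism that preserves joins of fewer than $\kappa$ elements. An algebra is *$\kappa$-measurable* if each nonzero element belongs to a $\kappa$-complete ultrafilter. The algebras $2$ and $\mathcal P(\kappa)$ are trivial examples.

A *point* of $B$ is a $B$-name $\tau$ for an ordinal below $\kappa$. We identify it with the partition of unity $\langle\|\tau=\nu\|:\nu<\kappa\rangle$. Thus the points of $\mathcal P(\kappa)$ are the functions $\kappa\to\kappa$.

A morphism $r:B'\to B$ *carries* $\tau'$ to $\tau$ if $r\|\tau'=\nu\|=\|\tau=\nu\|$ for all $\nu<\kappa$. If $r$ carries each $\tau'_k$ to $\tau_k$, then for all $X\subseteq\kappa^n$,
$$r\|(\tau'_1,\dots,\tau'_n)\in X\|=\|(\tau_1,\dots,\tau_n)\in X\|.\tag{1}$$
Indeed, monotonicity gives $\ge$ both for $X$ and for its complement.

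A *tower* of length $\delta>0$ consists of $\kappa$-measurable algebras $B_\alpha$ ($\alpha<\delta$) and commuting morphisms $r_{\beta\alpha}:B_\beta\to B_\alpha$ ($\alpha\le\beta<\delta$), with $r_{\alpha\alpha}=\mathrm{id}$. Its *limit* is
$$L=\Big\{b\in\prod_{\alpha<\delta}B_\alpha:\ r_{\beta\alpha}(b_\beta)=b_\alpha\text{ for all }\alpha\le\beta\Big\},$$
with projections $r_\alpha:L\to B_\alpha$. A *thread* is a sequence of points $\tau^\alpha$ of $B_\alpha$, defined for $\alpha_0\le\alpha<\delta$, such that $r_{\beta\alpha}$ carries $\tau^\beta$ to $\tau^\alpha$.

**Lemma 2.1.**

(a) *$L$ is a $\kappa$-measurable algebra, and each $r_\alpha$ is a morphism.*

(b) *For every thread $\langle\tau^\alpha\rangle$ there is a point of $L$ which each $r_\alpha$, $\alpha\ge\alpha_0$, carries to $\tau^\alpha$.*

(c) *If $\delta\le\kappa$ and every $B_\alpha$ is $\kappa^+$-cc, then $L$ is $\kappa^+$-cc.*

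*Proof.* (a) $L$ is a subalgebra of the product, closed under coordinatewise joins of fewer than $\kappa$ elements. So the projections preserve such joins.

To prove completeness, let $S\subseteq L$. Let $T$ be the set of elements $c$ of the product such that

* $c_\alpha\le r_{\beta\alpha}(c_\beta)$ for all $\alpha\le\beta$, and
* $c\le u$ for every upper bound $u\in L$ of $S$.

Then $S\subseteq T$, and $T$ is closed under arbitrary coordinatewise joins. Let $c$ be its largest element, and put
$$c'_\alpha=\bigvee_{\gamma\ge\alpha}r_{\gamma\alpha}(c_\gamma).$$
The terms of this join increase with $\gamma$. Hence, for $\beta\ge\alpha$,
$$c'_\alpha=\bigvee_{\gamma\ge\beta}r_{\beta\alpha}(r_{\gamma\beta}(c_\gamma))\le r_{\beta\alpha}(c'_\beta).$$
If $u\in L$ bounds $S$, then $r_{\gamma\alpha}(c_\gamma)\le r_{\gamma\alpha}(u_\gamma)=u_\alpha$, so $c'\le u$. Thus $c'\in T$, and so $c'\le c$. It follows that $c\in L$, and $c$ is the least upper bound of $S$ in $L$.

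If $b\in L$ is nonzero, then some $b_\alpha$ is nonzero. The preimage under $r_\alpha$ of a $\kappa$-complete ultrafilter containing $b_\alpha$ is a $\kappa$-complete ultrafilter containing $b$.

(b) Let $b^\nu\in L$ have coordinates $\|\tau^\alpha=\nu\|$ for $\alpha\ge\alpha_0$. The $b^\nu$ are pairwise disjoint. An element of $L$ disjoint from all of them vanishes from $\alpha_0$ on, so it is $0$.

(c) Among $\kappa^+$ nonzero elements, $\kappa^+$ many are nonzero at a common coordinate. ∎

## 3. The preparation

Let $V[g]$ be a generic extension, possibly trivial. An elementary embedding $j:V\to N$ into a transitive class, definable in $V[g]$, is *good in $V[g]$* if

* $\operatorname{crit}(j)=\kappa$;
* $N$ is closed under $\kappa$-sequences from $V[g]$;
* every element of $N$ lies in $j(X)$ for some $X\in V$ with $|X|^V\le\kappa$.

By the last clause, $j$ is determined by its $(\kappa,j(\kappa))$-extender, and every set of size at most $j(\kappa)$ in $N$ is a subset of some such $j(X)$.

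It follows that if $j$ is good in $V[g]$ and $e:V\to M$ is good in $V$, then $j(e)\circ j$ is good in $V[g]$. Here $j(e):N\to j(M)$ is the ultrapower of $N$ by the image of the extender of $e$.

We shall force two principles.

**(U)** Let $L$ be the limit of a tower of length less than $\kappa^{++}$, all of whose algebras are $\mathcal P(\kappa)$. For any points $\tau_\xi$ ($\xi<\kappa^+$) of $L$, there are a morphism $r:\mathcal P(\kappa)\to L$ and points $h_\xi$ of $\mathcal P(\kappa)$ such that $r$ carries $h_\xi$ to $\tau_\xi$.

**(E)** For every $\lambda$, every $\kappa^+$-cc $\kappa$-measurable algebra forces that there is a good embedding $j:V\to N$ with $j(\kappa)>\lambda$.

**Proposition 3.1.** *Assume GCH.*

(a) *If every subset of $\kappa^+$ belongs to the ultrapower by some normal measure on $\kappa$, then some forcing of size $\kappa$ preserves the measurability of $\kappa$ and forces (U).*

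(b) *If $\kappa$ is strong, then some forcing of size $\kappa$ preserves the measurability of $\kappa$ and forces (U) and (E).*

In both extensions $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. The proof occupies the rest of this section. It adapts the Gitik–Shelah preparation [GS], which also underlies [HP1, §5].

### The iteration

In case (a), let $f(\alpha)=\alpha+\omega$. In case (b), use a Laver function [GS] to choose $f:\kappa\to\kappa$, with $f(\alpha)\ge\alpha+\omega$, such that for each $\lambda\ge\kappa+\omega$ there is $j:V\to M$ with critical point $\kappa$, $V_\lambda\subseteq M$ and $j(f)(\kappa)=\lambda$. Let $S$ be the set of inaccessible $\alpha<\kappa$ that are closed under $f$.

Recall that $(Q,\le,\le^*)$ is *of Prikry type* if ${\le^*}\subseteq{\le}$ and every condition has a $\le^*$-extension deciding any given statement.

Let $P$ be Gitik's Easton support iteration of the following forcings $Q_\alpha$, $\alpha\in S$. In $V^{P_\alpha}$, the conditions of $Q_\alpha$ are the triples $(B,b,D)$, where $B$ is an $\alpha$-measurable algebra of rank less than $f(\alpha)$, $D$ is an $\alpha$-complete ultrafilter on $B$, and $b\in D$. Put
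$$(B',b',D')\le(B,b,D)\iff B'=B\text{ and }b'\le b,$$
and let $\le^*$ require in addition that $D'=D$. Add a top element for both preorders.

Below $(B,1,D)$, this forcing is equivalent to $B$. It is of Prikry type because the $D$ are ultrafilters. By their completeness, $\le^*$ is ${<}\alpha$-closed.

We use the basic theorem on these iterations ([G1, §1], [GS], [G3, §6.3]):

> $P\subseteq V_\kappa$, and $P$ is $\kappa$-cc. For $\alpha\in S$, $P$ factors as $P_\alpha*\dot Q_\alpha*\dot R$, where $\dot R$ is forced to be of Prikry type, with $\le^*$ closed under descending sequences of length less than $\min(S\setminus(\alpha+1))$.

Let $G\subseteq P$ be generic. Call an embedding $j:V\to M$ of $V$ *suitable* if $\operatorname{crit}(j)=\kappa$, ${}^\kappa M\subseteq M$, and
$$M=\{j(h)(a): h:V_\kappa\to V,\ a\in V^M_\lambda\},\qquad\text{where }\lambda=j(f)(\kappa).$$
Normal ultrapowers are suitable. In case (b), whenever $\operatorname{cf}(\lambda)>\kappa$ there is a suitable $j$ with $j(f)(\kappa)=\lambda$ and $V_\lambda\subseteq M$. To obtain it, collapse the hull of $V_\lambda$ together with the range of an embedding given by the choice of $f$.

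Fix a suitable $j$, and write $j(P)=P*\dot Q_\kappa*\dot R$. Note that $j(p)=p$ for $p\in P$. Suppose that in $M[G]$, $B$ is a $\kappa$-measurable algebra of rank less than $\lambda$. A $V[G]$-generic $g\subseteq B$ induces an $M[G]$-generic filter on $Q_\kappa$. Let $A$ be the completion of $R$ in $M[G][g]$.

**Lemma 3.2.** *There is an ultrafilter $D_g$ on $A$, defined uniformly in $V[G][g]$, such that:*

(i) *$D_g$ meets every maximal antichain of $A$ that has size at most $\kappa$ in $M[G][g]$;*

(ii) *for each $B$-name $\dot a\in M[G]$ for an element of $A$, there is $b\in B$ such that, for all generic $g$, $\dot a^g\in D_g$ iff $b\in g$.*

*Proof.* Up to forced equality, every $P*\dot Q_\kappa$-name in $M$ for a subset of $R$ is $j(h)(a)$ for some $h:V_\kappa\to V_{\kappa+1}$ and $a\in V_\lambda^M$. Enumerate these functions $h$ as $\langle h_\xi:\xi<\kappa^+\rangle$.

The first element of $j(S)$ above $\kappa$ is an inaccessible cardinal of $M$ greater than $\lambda$. So $\le^*_R$ is forced to be closed under sequences of length $|V_\lambda|^M$.

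Working in $V$, choose names $\dot p_\xi\in M$ ($\xi<\kappa^+$) for a $\le^*$-descending sequence in $R$. Require that $\dot p_\xi$ is forced to belong to each $j(h_\xi)(a)$, $a\in V_\lambda^M$, that names a $\le^*$-dense open set. The recursion continues at limits because ${}^\kappa M\subseteq M$.

Let $D_g$ be the filter generated by the $p_\xi$. Given a maximal antichain as in (i), the Prikry property and closure show that the conditions lying below one of its members form a $\le^*$-dense open set. This proves (i), and in particular $D_g$ is an ultrafilter.

For (ii), choose $\xi$ such that $\dot p_\xi$ is forced to lie below $\dot a$ or below its complement. Take $b=\|\dot p_\xi\le\dot a\|$, computed in $M[G]$. ∎

With $B=2$, the sets $\dot X^G\subseteq\kappa$ such that $\|\kappa\in j(\dot X)\|_A\in D_g$ form a measure. So $\kappa$ remains measurable.

### Proof of (U)

A tower and a sequence of points as in (U) are coded in $V[G]$ by a subset of $\kappa^+$. This set has a name coded by a subset of $\kappa^+$ in $V$. So in either case there is a suitable $j$ such that $M[G]$ contains the tower, the sequence of points, and a surjection from $\kappa^+$ onto the length of the tower.

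The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$, and it computes the limit of the tower as $B=L\cap M[G]$. By Lemma 2.1, $B$ is a $\kappa$-measurable algebra in $M[G]$. The $\tau_\xi$ are points of $B$. Since $M[G]$ has a copy of $B$ of rank less than $\kappa+\omega$, Lemma 3.2 applies.

Let $t=\langle\tau_\xi^g:\xi<\kappa^+\rangle\in M[G][g]$. For $X=\dot X^G\subseteq V_\kappa^{V[G]}$, use (ii) to define $r(X)\in B$ by
$$r(X)\in g\iff\|(\kappa,t)\in j(\dot X)\|_A\in D_g.$$
This is a well-defined homomorphism, because $j$ fixes the conditions in $G$. By (i), it preserves partitions of size less than $\kappa$. Joins of that size are computed coordinatewise in both $B$ and $L$, so $r$ is a morphism into $L$.

For $\xi<\kappa^+$, let $w_\xi\in V$ well-order a subset of $\kappa$ in type $\xi$. Put
$$h_\xi(\alpha,u)=u(\operatorname{otp}(w_\xi\restriction\alpha))$$
when this is defined and is an ordinal, and let $h_\xi$ be $0$ elsewhere. Since $j(w_\xi)\restriction\kappa=w_\xi$, it is forced that $j(\dot h_\xi)(\kappa,t)=t(\xi)$. Hence $r$ carries $h_\xi$ to $\tau_\xi$. Identifying $V_\kappa^{V[G]}$ with $\kappa$ gives (U).

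### Proof of (E) in case (b)

Let $B$ be $\kappa^+$-cc and $\kappa$-measurable in $V[G]$. Choose a suitable $j$ with $V_\lambda\subseteq M$, where $\lambda=j(f)(\kappa)>\operatorname{rank}(B)+\omega$ is as large as desired. Then Lemma 3.2 applies to $B$.

By the chain conditions, $M[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. So $D_g$ is closed under meets of $\kappa$-sequences from $V[G][g]$.

Take the quotient by $D_g$ of the class of $A$-names in $M[G][g]$. It satisfies Łoś's theorem and is well-founded. Let $N$ be its transitive collapse. By (i), $[\check\alpha]=\alpha$ for $\alpha\le\kappa$. Any $\kappa$-sequence of names from $V[G][g]$ belongs to $M[G][g]$, and so yields a name for a sequence. Thus $N$ is closed under $\kappa$-sequences.

Define $j^*:V[G]\to N$ by $j^*(\dot x^G)=[j(\dot x)]$, reading $j(\dot x)$ as an $A$-name over $M[G][g]$. This map is elementary because $j$ fixes the conditions in $G$. Its critical point is $\kappa$, and $j^*(\kappa)\ge j(\kappa)>\lambda$.

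Finally, a $j(P)$-name for an ordinal has at most $j(\kappa)$ possible values in $M$. By suitability, these values all lie in $j(X)$ for some $X\in V$ of size at most $\kappa$. So every ordinal of $N$ lies in some such $j^*(X)$. Well-ordering rank initial segments of $V[G]$ gives the last clause of goodness for all elements of $N$. This proves Proposition 3.1. ∎

## 4. Gluing

From now on in this section, $V$ denotes the prepared model.

**Theorem 4.1.** *Suppose $\kappa$ is measurable and (U) holds. Then the Rudin–Keisler order is $\kappa^{++}$-directed, and every $\kappa^{++}$-sequence of measures is glued by an embedding that is good in $V$.*

*Proof.* Index the measures as $U_\beta$, $0<\beta<\kappa^{++}$. We build a tower of length $\kappa^{++}$ with every $B_\beta=\mathcal P(\kappa)$. We also build points $\pi_{\beta\alpha}$ of $B_\beta$, for $\alpha\le\beta$, such that $\pi_{\alpha\alpha}=\mathrm{id}$ and $\langle\pi_{\beta\alpha}:\beta\ge\alpha\rangle$ is a thread.

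At stage $\beta>0$, let $L$ be the limit of the tower so far. The threads give points $\tau_\alpha$ ($\alpha<\beta$) of $L$. By (U), choose $r:\mathcal P(\kappa)\to L$ carrying points $h_\alpha$ to $\tau_\alpha$. Identify $B_\beta$ with $\mathcal P(\kappa\times\kappa)$, and put
$$F(X)=\{x:\{y:(x,y)\in X\}\in U_\beta\},\qquad r_{\beta\alpha}=r_\alpha\circ r\circ F,$$
$$\pi_{\beta\alpha}(x,y)=h_\alpha(x),\qquad u_\beta(x,y)=y.$$
This extends the tower and the threads.

Let $W_\beta=\{X:0\in r_{\beta0}(X)\}$. This is a $\kappa$-complete ultrafilter, and $W_\gamma=r_{\gamma\beta}^{-1}[W_\beta]$ for $\beta\le\gamma$. For $\alpha\le\beta\le\gamma$, equation (1) gives
$$r_{\gamma\beta}(\pi_{\gamma\beta}^{-1}[X])=X,\qquad r_{\gamma\beta}\big(\{z:\pi_{\gamma\alpha}(z)=\pi_{\beta\alpha}(\pi_{\gamma\beta}(z))\}\big)=1.$$
So $\pi_{\gamma\beta}$ projects $W_\gamma$ onto $W_\beta$, and these projections commute almost everywhere.

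By the definition of $F$, the map $u_\beta$ projects $W_\beta$ onto $U_\beta$. Hence $W_{\kappa^+}$ is above all $U_\beta$ with $\beta<\kappa^+$, which proves directedness. Also, for $0<\alpha<\beta$ we have $u_\alpha\circ\pi_{\beta\alpha}<u_\beta$ almost everywhere for $W_\beta$, since the left side depends only on $x$.

The ultrapowers by the $W_\beta$ form a commuting system with a $\kappa^+$-directed index set. Its direct limit is therefore well-founded and closed under $\kappa$-sequences, and the limit embedding is good. The images of the ordinals $[u_\beta]_{W_\beta}$ are the required increasing seeds. ∎

This gives the upper bound in Theorem B. Indeed, the canonical inner model with $o(\kappa)=\kappa^{++}$ satisfies GCH and the hypothesis of Proposition 3.1(a); see [HH]. The reason is that every subset of $\kappa^+$ is constructed before $\kappa^{++}$, the measures on $\kappa$ have indices unbounded in $\kappa^{++}$, and each ultrapower agrees with the model below the index of its measure.

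For full gluing we must handle all measures at once, and $\mathcal P(\kappa)$ has too few points for this. We replace it by a Cohen algebra.

For the rest of this section, assume that $\kappa$ is measurable, that (U) and (E) hold, and that $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Put $\theta=\kappa^{++}$, and let $\mathcal U$ be the set of measures on $\kappa$. Then $|\mathcal U|\le\theta$.

Let $C(a)$ be the forcing of partial functions from $a$ to $\kappa$ of size less than $\kappa$. Let $\mathbb C$ be the completion of $C(\theta)$. It is $\kappa^+$-cc, and the values $\dot c(\zeta)$, $\zeta<\theta$, of its generic function are points of $\mathbb C$.

The next lemma combines Woodin's method of altering a generic (see [C]) with a stepping-up argument in the style of Todorcevic's cofinal Kurepa families [T].

**Lemma 4.2.** *Let $j:V\to N$ be good in $V[g]$ with $j(\kappa)>\theta$, and let $s:\theta\to j(\kappa)$ belong to $V[g]$. Then in $V[g]$ there are a good embedding $i:V\to N'$ and an $N'$-generic function $c$ for $i(C(\theta))$ such that*
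$$i(X)\cap j(\kappa)=j(X)\quad(X\in\mathcal P(\kappa)^V),\qquad c(i(\zeta))=s(\zeta)\quad(\zeta<\theta).$$

*Proof.* Let $j_U:V\to M_U$ be a normal ultrapower. The forcing $j_U(C(\kappa))$ is closed under descending $\kappa$-sequences in $V$, and $M_U$ contains only $\kappa^+$ dense subsets of it. So $V$ contains an $M_U$-generic function $d_0$ for it.

Put $i=j(j_U)\circ j$, $N'=j(M_U)$ and $d=j(d_0)$. Then $i$ is good, $i(X)\cap j(\kappa)=j(X)$, and $d$ is $N'$-generic for $i(C(\kappa))$.

*Claim. There is an injection $\varphi:i(\theta)\to i(\kappa)$ such that $\varphi\restriction i(a)\in N'$ for every $a\in([\theta]^{\le\kappa})^V$.*

In $V$, fix injections $f_\beta:\beta\to\kappa^+$ for $\beta<\theta$, and $f'_\alpha:\alpha\to\kappa$ for $\alpha<\kappa^+$. Since $i$ is good, it is continuous at $\theta$ and at $\kappa^+$.

Given $x<i(\theta)$, let $\beta<\theta$ be least with $x<i(\beta)$, and put $y=i(f_\beta)(x)$. Let $\alpha<\kappa^+$ be least with $y<i(\alpha)$. Define $\varphi(x)$ to be the Gödel code of
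$$(\beta,\ \alpha,\ i(f'_\alpha)(y)).$$
This map is injective. Its values are below $i(\kappa)$ because $\theta<i(\kappa)$.

For a set $a$ of ordinals, let $a^*$ be the closure of $\{\xi+1:\xi\in a\}$ under suprema. If $x\in i(a)$, minimality gives $\beta\in a^*$ and $\alpha\in(f_\beta[a\cap\beta])^*$. So if $|a|\le\kappa$, at most $\kappa$ values of $\beta$ and $\alpha$ are relevant. By closure, $N'$ contains the maps $\beta\mapsto(i(\beta),i(f_\beta))$ and $\alpha\mapsto(i(\alpha),i(f'_\alpha))$ restricted to these values. From them it computes $\varphi\restriction i(a)$. This proves the claim.

Put $c(i(\zeta))=s(\zeta)$ for $\zeta<\theta$, and $c(x)=d(\varphi(x))$ for all other $x<i(\theta)$.

Let $a\in([\theta]^{\le\kappa})^V$. By the claim, $d\circ\varphi\restriction i(a)$ is $N'$-generic for $i(C(a))$. The function $c\restriction i(a)$ results from overwriting it with $\{(i(\zeta),s(\zeta)):\zeta\in a\}$, which is a condition in $N'$. So $c\restriction i(a)$ is also generic.

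Every maximal antichain of $i(C(\theta))$ in $N'$ has size at most $i(\kappa)$. By goodness it is contained in some $i(C(a))$. Hence $c$ is generic. ∎

**Lemma 4.3.**

(a) *$\mathbb C$ is $\kappa$-measurable.*

(b) *Let $B$ be a $\kappa^+$-cc $\kappa$-measurable algebra with points $\tau_x$ ($x\in I$), where $|I|\le\theta$. Then there are a morphism $r:\mathbb C\to B$ and points $\tau'_x$ ($x\in I$) and $\rho_U$ ($U\in\mathcal U$) of $\mathbb C$ such that $r$ carries $\tau'_x$ to $\tau_x$, and*
$$r\|\rho_U\in X\|=1\quad(X\in U),\qquad r\|\tau'_x<\rho_U\|=1.$$

*Proof.* (a) By (E) for the algebra $2$, there is a good $j$ in $V$ with $j(\kappa)>\theta$. Given $p\in C(\theta)$, apply Lemma 4.2 to some $s\supseteq p$. Then $i(p)\subseteq c$. The preimage under $i$ of the generic filter given by $c$ is a $\kappa$-complete ultrafilter on $\mathbb C$ containing $p$.

(b) By Theorem 4.1, fix a good embedding $e$ in $V$ with a seed $\sigma_U$ for every $U\in\mathcal U$. Assign distinct coordinates $\zeta_x,\zeta_U<\theta$ to all $x\in I$ and $U\in\mathcal U$. Put $\tau'_x=\dot c(\zeta_x)$ and $\rho_U=\dot c(\zeta_U)$.

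Let $g\subseteq B$ be generic. By (E), choose $j_0$ good in $V[g]$ with $j_0(\kappa)>\theta$, and put $j=j_0(e)\circ j_0$. For $X\subseteq\kappa$ in $V$ we have $j(X)=j_0(e(X))$. Therefore $j_0(\sigma_U)\in j(X)$ iff $X\in U$.

Apply Lemma 4.2 to $j$ and a function $s$ with
$$s(\zeta_x)=\tau_x^g<\kappa,\qquad s(\zeta_U)=j_0(\sigma_U)\ge\kappa.$$
Fix $B$-names for the resulting $i$ and $c$. Let $r(b)$ be the Boolean value of "$i(b)$ belongs to the generic filter given by $c$". This is a morphism, because $\operatorname{crit}(i)=\kappa$ and $c$ is $N'$-generic. The required equations follow from $c(i(\zeta))=s(\zeta)$ and $i(X)\cap j(\kappa)=j(X)$. ∎

**Theorem 4.4.** *Under the standing assumptions, $\kappa$ has the full gluing property.*

*Proof.* **Step 1: $\kappa$ successive blocks, each containing every measure.** Build a tower of length $\kappa$ with $B_0=2$ and $B_\beta=\mathbb C$ for $\beta>0$.

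At stage $\beta>0$, the limit of the tower so far is $\kappa$-measurable and $\kappa^+$-cc by Lemma 2.1. Apply Lemma 4.3(b) to this limit and the points given by the threads begun earlier, of which there are at most $\theta$. Compose the resulting morphism with the projections to extend the tower. The points $\tau'_x$ extend the old threads. Each $\rho_U$ begins a new thread, which we index by $(\beta,U)$.

Let $L$ be the limit of the whole tower, and let $I=(\kappa\setminus\{0\})\times\mathcal U$. The threads give points $\rho_x$ ($x\in I$) of $L$. Let $D=\{b\in L:b_0=1\}$, a $\kappa$-complete ultrafilter. By (1),
$$\|\rho_{\beta,U}\in X\|\in D\quad(X\in U),\qquad\|\rho_{\alpha,U'}<\rho_{\beta,U}\|\in D\quad(\alpha<\beta).\tag{2}$$

**Step 2: an embedding with these blocks.** Since $L$ is $\kappa^+$-cc, (E) gives an $L$-name for a good $j:V\to N$. For $a\in[I]^{\le\kappa}$, the function $t_a=\{(j(x),\rho_x):x\in a\}$ is forced to belong to $N$, and hence to $j(C(a))$. Put
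$$F_a=\{X\subseteq C(a):\|t_a\in j(X)\|\in D\}.$$
These are $\kappa$-complete ultrafilters. For $a\subseteq a'$, restriction to $a$ projects $F_{a'}$ onto $F_a$.

The index set is $\kappa^+$-directed, so the direct limit $e^*:V\to M^*$ of the ultrapowers is well-founded and closed under $\kappa$-sequences. Let $\eta(x)$ be the ordinal represented by $u\mapsto u(x)$. By (2),
$$\eta(\beta,U)\text{ is a seed for }U,\qquad\eta(\alpha,U')<\eta(\beta,U)\quad(0<\alpha<\beta<\kappa).\tag{3}$$
In particular $\operatorname{crit}(e^*)=\kappa$, and $e^*$ is good in $V$.

**Step 3: stretching.** Let $\langle U_\alpha:\alpha<\lambda\rangle$ be any sequence of measures. By (E), choose $k$ good in $V$ with $k(\kappa)>\lambda$. Then $k(e^*)\circ k$ is good. Put
$$\eta_\alpha=k(\eta)(1+\alpha,\ k(U_\alpha)).$$
Applying $k$ to (3) shows that this sequence is increasing, and that for $X\subseteq\kappa$,
$$\eta_\alpha\in k(e^*)(k(X))\iff k(X)\in k(U_\alpha)\iff X\in U_\alpha.\qquad∎$$

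**Proof of Theorem A.** If a strong cardinal is consistent, it is consistent with GCH. Proposition 3.1(b) and Theorem 4.4 then give a model of full gluing.

Conversely, full gluing gives embeddings $j:V\to M$ with critical point $\kappa$, ${}^\kappa M\subseteq M$, and $j(\kappa)$ arbitrarily large. That is, $\kappa$ is tall. A tall cardinal is equiconsistent with a strong cardinal [G2, Ha]. ∎

## 5. The lower bound in Theorem B

Directedness does not by itself provide commuting projections, so we cannot simply form a long direct limit. Instead we prove a uniform version of Mitchell's bound [M1] on $j(\kappa)$.

**Theorem 5.1.** *Suppose no inner model satisfies $\exists\alpha\,(o(\alpha)=\alpha^{++})$, and let $\kappa$ be measurable. There is a single $\gamma<\kappa^{++}$ such that $j(\kappa)<\gamma$ for every $j:V\to M$ with critical point $\kappa$ and ${}^\kappa M\subseteq M$.*

We use the following facts about Mitchell's core model $K$ under this hypothesis [M1, M2].

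* $K$ satisfies GCH. Its normal measures on a cardinal $\mu$ are well-ordered by the Mitchell order $\lhd$, in type less than $\mu^{++K}$. All its linear iterates are well-founded.
* For $j:V\to M$, the map $j\restriction K:K\to K^M$ is a linear iteration by normal measures with increasing critical points.
* (Maximality.) Every countably complete, weakly amenable, $K$-normal $K$-ultrafilter belongs to $K$.
* (Weak covering.) If $\mu\ge\omega_2$ is a $K$-cardinal, then $\operatorname{cf}(\mu^{+K})\ge|\mu|$.

*Proof.* Put $\Omega=\kappa^{++}$. Order the normal measures of $K$ on cardinals $\le\kappa$ first by critical point and then by $\lhd$. Let $\vartheta$ be the order type, so $|\vartheta|^K\le\kappa^{+K}$.

A *short iteration* is a linear iteration $\langle N_\alpha,i_{\alpha\beta}\rangle$ of length less than $\Omega$ that uses at stage $\alpha$ the measure with some index $\iota_\alpha$ below the current image of $\vartheta$. Its critical points need not increase. An *iterate* is the last model of a short iteration, together with the iteration map.

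In every iterate of $K$, the images of $\kappa$ and $\vartheta$ are less than $\Omega$. Indeed, each ordinal below them is represented by a function in $K$ from some $\kappa^n$ into $\kappa$ or $\vartheta$, together with finitely many images of critical points. There are at most $\kappa^+$ such representations.

Call an iteration *admissible* if, at each stage $\alpha$ of cofinality $\omega_1$ at which a measure is used,
$$i_{\beta\alpha}(\iota_\beta)<\iota_\alpha\quad\text{for all sufficiently large }\beta<\alpha.$$

**Step 1: universal iterates.** Let $N$ be an iterate of $K$. For each $\beta<\Omega$ there is an iterate $N^{(\beta)}$ of $N$ into which the last model of every short iteration of $N$ of length $\beta$ embeds, commuting with the maps from $N$.

To see this, put $N^{(0)}=N$ and take direct limits at limit stages. Obtain $k:N^{(\xi)}\to N^{(\xi+1)}$ by applying, one after another, the images of all measures of $N^{(\xi)}$ with index below its image of $\vartheta$. For each such measure $U$ there is then an ordinal $s_U$ with $U=\{X:s_U\in k(X)\}$.

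Suppose $\sigma_\xi:N_\xi\to N^{(\xi)}$ is defined and $N_{\xi+1}=\operatorname{Ult}(N_\xi,U)$. Put
$$\sigma_{\xi+1}([h]_U)=k(\sigma_\xi(h))(s_{\sigma_\xi(U)}).$$
These maps are elementary and commute with the iterations, so they pass to limits.

**Step 2: the lengths of admissible short iterations of $K$ are bounded below $\Omega$.** Let $N$ be an iterate of $K$, and let $x$ be at most its image of $\vartheta$. An iteration of $N$ is *below $x$* if $\iota_\alpha<i_{0\alpha}(x)$ at every stage. Call $(N,x)$ *unbounded* if the admissible short iterations of $N$ below $x$ have lengths unbounded in $\Omega$.

Suppose $(K,\vartheta)$ is unbounded. Then there is an unbounded pair $(N,x)$ such that no $(N',x')$ is unbounded when $i:N\to N'$ is an iterate and $x'<i(x)$. Otherwise, $\omega$ successive choices would give an ill-founded iterate of $K$.

For $\beta<\Omega$, there are at most $\kappa^+$ ordinals $x'$ below the image of $x$ in $N^{(\beta)}$. So some $\ell(\beta)<\Omega$ bounds the lengths of admissible short iterations of $N^{(\beta)}$ below any such $x'$. Choose $\alpha<\Omega$ of cofinality $\omega_1$ with $\beta+\ell(\beta)<\alpha$ for all $\beta<\alpha$.

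Take an admissible iteration of $N$ below $x$ of length greater than $\alpha$. For large $\beta<\alpha$ we have $\iota_\alpha=i_{\beta\alpha}(x')$ with $x'<i_{0\beta}(x)$. By admissibility, for large $\beta$ the segment from $\beta$ to $\alpha$ is an admissible iteration of $N_\beta$ below $x'$.

Copy this segment to $N^{(\beta)}$ using Step 1. The copy maps commute with the iterations and preserve the order of indices. So the copy is admissible and below $\sigma_\beta(x')$. Its length exceeds $\ell(\beta)$, a contradiction.

**Step 3: closed embeddings give admissible iterations.** Let $j:V\to M$ be as in the theorem. Write $j\restriction K$ as an iteration with models $K_\alpha$, measures $U_\alpha$ and increasing critical points $\mu_\alpha$. Consider the initial part in which $\mu_\alpha\le i_{0\alpha}(\kappa)$. The rest of the iteration does not move the image of $\kappa$.

Suppose admissibility fails at a stage $\alpha$ of this part. Choose a cofinal $T\subseteq\alpha$ of type $\omega_1$ such that, for $\beta\in T$, we have $i_{\beta\alpha}(\iota_\beta)\ge\iota_\alpha$ and $U_\alpha=i_{\beta\alpha}(\bar U_\beta)$ for some $\bar U_\beta$.

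The critical point of $\bar U_\beta$ is at most $\mu_\beta$. If it were smaller, $i_{\beta\alpha}$ would fix it, giving $\mu_\alpha<\mu_\beta$. So it equals $\mu_\beta$, and $\mu:=\mu_\alpha=\sup_{\beta\in T}\mu_\beta$. Moreover, either $\bar U_\beta=U_\beta$, or $\bar U_\beta\lhd U_\beta$. In the second case $\bar U_\beta\in K^M$.

The models $K_\alpha$ and $K^M$ have the same subsets of $\mu$. For such a subset $X$ and all large $\beta\in T$, we have $X=i_{\beta\alpha}(X\cap\mu_\beta)$. Hence, for all large $\beta\in T$,
$$X\in U_\alpha\iff\begin{cases}\mu_\beta\in X&\text{if }\bar U_\beta=U_\beta,\\ X\cap\mu_\beta\in\bar U_\beta&\text{if }\bar U_\beta\lhd U_\beta.\end{cases}$$
The data on the right form an $\omega_1$-sequence of elements of $M$. So $U_\alpha\in M$, and it is normal and weakly amenable over $K^M$.

By weak covering in $M$, any countably many members of $U_\alpha$ occur in a $\mu$-sequence of subsets of $\mu$ that belongs to $K^M$, and hence to $K_\alpha$. Since $\operatorname{cf}(\mu)=\omega_1$, they occur in a proper initial segment of it. So their intersection is nonempty.

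Maximality in $M$ now gives $U_\alpha\in K^M$. As $K^M$ and $K_{\alpha+1}$ have the same $V_{\mu+2}$, we get $U_\alpha\in\operatorname{Ult}(K_\alpha,U_\alpha)$, which is impossible.

By Steps 2 and 3, the initial part under consideration has length less than some $\delta<\Omega$ independent of $j$. By Step 1, $j(\kappa)$ is at most the image of $\kappa$ in $K^{(\delta)}$, which is less than $\Omega$. ∎

**Proof of Theorem B.** Section 4 gives a model of (2), (3) and (4) from (1). Clearly (2) implies (3). It remains to see that each of (3) and (4) contradicts the conclusion of Theorem 5.1.

Under (4), there is an embedding as in Theorem 5.1 with $j(\kappa)\ge\kappa^{++}$.

Under (3), fix a measure $U$. Let $W\times U$ be the product measure, whose ultrapower is the ultrapower by $W$ followed by the ultrapower by $j_W(U)$. Recursively choose measures $W_\xi$ ($\xi<\kappa^{++}$) with $W_\xi$ Rudin–Keisler above $W_\zeta\times U$ for all $\zeta<\xi$. Then
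$$j_{W_\zeta}(\kappa)<j_{W_\zeta\times U}(\kappa)\le j_{W_\xi}(\kappa).$$
So the ordinals $j_{W_\xi}(\kappa)$ have no bound below $\kappa^{++}$. ∎

## 6. Dense open filters

Assume that there is no inner model with a Woodin cardinal and that $\kappa$ is measurable. Now $K$ denotes the Jensen–Steel core model [JS]. We use two facts about it.

* $K$ satisfies GCH, and $\kappa^{+K}=\kappa^+$ [SS].
* If $j:V\to M$ is elementary and ${}^\omega M\subseteq M$, then $j\restriction K$ is the main branch embedding of a normal iteration tree on $K$ with last model $K^M$ [Sc].

We build $Q$ by removing, at each limit, the branches that are too generic for the part of $Q$ already built. A seed lying in the image of every dense open set would have such a branch as an initial segment. The main difficulty is to prove that $Q$ is distributive in $V$.

### A consequence of iterability

**Lemma 6.1.** *Let $j:V\to M$ be elementary with ${}^\omega M\subseteq M$. Suppose $\eta<j(\kappa)$ is closed under $j(f)$ for every $f:\kappa^{<\omega}\to\kappa$ in $K$. Then every $X\in\mathcal P(\eta)\cap K^M$ has the form $j(h)(a)\cap\eta$, with $h:\kappa^{<\omega}\to\mathcal P(\kappa)$ in $K$ and $a\in\eta^{<\omega}$.*

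*Proof.* Let $K_\xi$ and $i_{\xi\zeta}$ be the models and maps on the main branch. Write $\nu(E)$ for the natural length of an extender $E$. We use these standard properties of normal trees [St], where $E$ is applied to $K_\xi$ on the branch and has critical point $\mu$.

* Later critical points on the branch are at least $\nu(E)$.
* Every element of a model $K_\beta$ on the branch is $i_{0\beta}(h)(a)$, where $h\in K$ and $a$ is a finite sequence of ordinals below the supremum of the natural lengths used earlier on the branch.
* $K_\xi$, $\operatorname{Ult}(K_\xi,E)$ and $K^M$ have the same subsets of $\mu$.
* If $\eta<\nu(E)$, then $E\restriction\eta\in\operatorname{Ult}(K_\xi,E)$, by the initial segment condition.

Suppose first that some such $E$ has $\mu<\eta<\nu(E)$. Then $\mu\le i_{0\xi}(\kappa)$, since otherwise $j(\kappa)<\mu$. Any $F:\mu^{<\omega}\to\mu$ in $K_\xi$ is $i_{0\xi}(h)(b)$ for some $h\in K$ and $b\in\mu^{<\omega}$. For $a\in\eta^{<\omega}$,
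$$i_E(F)(a)\le i_{\xi\infty}(F)(a)=j(h)(b)(a)<\eta.$$
The last inequality holds by the closure of $\eta$, since $j(h)(b)(a)<j(\kappa)$.

Thus $E\restriction\eta$ sends $\mu$ to $\eta$. The factor map from $\operatorname{Ult}(K_\xi,E\restriction\eta)$ to $\operatorname{Ult}(K_\xi,E)$ is the identity below $\eta$, so these models have the same $V_\eta$. Since $K_\xi$ and $\operatorname{Ult}(K_\xi,E)$ have the same $H(\mu^+)$, the extender $E\restriction\eta$ witnesses in $\operatorname{Ult}(K_\xi,E)$ that $\mu$ is superstrong. This contradicts our hypothesis.

So every extender on the branch has natural length at most $\eta$ or critical point at least $\eta$. Let $K_\beta$ be the model reached after all extenders of the first kind. Then $X\in K_\beta$, so $X=i_{0\beta}(h)(a)$ with $h\in K$ and $a\in\eta^{<\omega}$. Since $i_{\beta\infty}$ is the identity below $\eta$, we get $X=j(h)(a)\cap\eta$. We may take the domain of $h$ to be $\kappa^{<\omega}$ and intersect its values with $\kappa$. ∎

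### The forcing

Fix a well-ordering $w$ of $V_\kappa$. We define a tree $Q\subseteq\kappa^{<\kappa}$, ordered by end-extension.

For limit $\alpha\le\kappa$ and $X\subseteq\alpha$, let
$$N(\alpha,X)=L(V_\alpha,\ w\cap V_\alpha,\ Q\cap V_\alpha,\ X)$$
be the least inner model containing these four sets. It satisfies ZFC. Call a set *$\alpha$-old* if it belongs to $N(\alpha,X)$ for some $X\in\mathcal P(\alpha)\cap K$. *Old* means $\kappa$-old. Any finitely many old sets lie in a common $N(\kappa,X)$.

Call $s\in\kappa^{<\kappa}$ *critical* if it has nonzero limit length and all its proper initial segments have smaller rank than $s$. By recursion on rank and then on length, put $s\in Q$ iff

* all proper initial segments of $s$ are in $Q$, and
* if $s$ is critical of rank $\alpha$, then some $\alpha$-old dense open subset of $Q\cap V_\alpha$ contains no initial segment of $s$.

If $s\in Q$, then $s^\frown\nu\in Q$ for all $\nu<\kappa$. In particular $|Q|=\kappa$.

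Parts (a) and (c) of the next lemma follow Jensen's argument for the reshaping forcing.

**Lemma 6.2.**

(a) *For each old $E\subseteq V_\kappa$ there is a club $C\subseteq\kappa$ such that, for $\alpha\in C$, $V_\alpha$ is an elementary substructure of $(V_\kappa,\in,w,Q,E)$ and the pair $(E\cap V_\alpha,C\cap\alpha)$ is $\alpha$-old.*

(b) *Any $\kappa$ old dense open subsets of $Q$ occur among the terms of a single old $\kappa$-sequence of dense open sets.*

(c) *If $\langle E_\nu:\nu<\kappa\rangle$ is an old sequence of dense open sets and $\rho<\kappa$, then $\bigcap_{\nu<\rho}E_\nu$ is dense.*

*Proof.* (a) Choose $X\in\mathcal P(\kappa)\cap K$ with $E\in\mathfrak N=L_{\kappa^+}(V_\kappa,w,Q,X)$. Give $\mathfrak N$ constants for $V_\kappa,w,Q,X,E$. It has definable Skolem functions. Let
$$C=\{\alpha<\kappa:\operatorname{Hull}^{\mathfrak N}(V_\alpha)\cap V_\kappa=V_\alpha\}.$$
For $\alpha\in C$, the transitive collapse of this hull is a level of $N(\alpha,X\cap\alpha)$, and $E$ collapses to $E\cap V_\alpha$. The set $C\cap\alpha$ is computed from the collapsed structure just as $C$ is computed from $\mathfrak N$.

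(b) Each given set appears in some $N(\kappa,X)$ at a level below $\kappa^+$. Since $\kappa^{+K}=\kappa^+$ and $K$ satisfies GCH, a single $Y\in\mathcal P(\kappa)\cap K$ codes a bound for these levels and a $\kappa$-sequence listing all the relevant $X$. In $N(\kappa,Y)$, enumerate the dense open sets that appear below this bound in the listed models.

(c) Take $C$ from (a) for $E=\{(\nu,s):s\in E_\nu\}$. Let $s_0\in Q$ be arbitrary. Given $s_\xi$, let $\gamma_\xi$ be the least element of $C$ above both $\rho$ and $\operatorname{rank}(s_\xi)$. Let $s_{\xi+1}$ be the $w$-least extension of $s_\xi{}^\frown\gamma_\xi$ in $E_\xi$. Take unions at limits.

At a limit $\xi\le\rho$, the sequence $s_\xi$ is critical, of some rank $\alpha\in C$. The recursion so far can be computed from $w\cap V_\alpha$, $E\cap V_\alpha$ and $C\cap\alpha$. So $s_\xi$ is $\alpha$-old. The nodes of $Q\cap V_\alpha$ that are not initial segments of $s_\xi$ therefore form an $\alpha$-old dense open set, and hence $s_\xi\in Q$.

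Finally, $s_\rho$ lies in $\bigcap_{\nu<\rho}E_\nu$. ∎

**Lemma 6.3.** *No countably complete ultrafilter on $Q$ contains all the old dense open sets.*

*Proof.* Suppose one does. Let $j:V\to M$ be its ultrapower, and let $q=[\mathrm{id}]\in j(Q)$. For each old dense open $E$, let $q_E$ be the shortest initial segment of $q$ in $j(E)$. Put
$$b=\bigcup_Eq_E,\qquad\eta=\sup_E\operatorname{rank}(q_E)\le\operatorname{rank}(q)<j(\kappa).$$

*Claim. Let $F$ be an old function from $\kappa^{<\omega}$ to the dense open subsets of $Q$. If $a\in(\operatorname{rank}(q_E)+1)^{<\omega}$ for some $E$, then some $q_{E'}$ belongs to $j(F)(a)$.*

Let $E'$ consist of those $s\in Q$ that have an initial segment $t\in E$ with $s\in F(x)$ for all $x\in(\operatorname{rank}(t)+1)^{<\omega}$. This set is old and open, and it is dense by Lemma 6.2(c). The initial segment $t$ witnessing $q_{E'}\in j(E')$ extends $q_E$. So $q_{E'}\in j(F)(a)$, which proves the claim.

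Apply the claim to $F(x)=\{s\in Q:\operatorname{rank}(s)>f(x)\}$, for old functions $f:\kappa^{<\omega}\to\kappa$. It follows that the supremum defining $\eta$ is not attained, and that $\eta$ is closed under $j(f)$ for every old $f$. In particular, $b$ is critical of rank $\eta$.

Since $b$ is an initial segment of $q$, it belongs to $j(Q)$. So there are $X\in\mathcal P(\eta)\cap K^M$ and a set $D\in N(\eta,X)^M$, dense open in $j(Q)\cap V_\eta^M$, that contains no initial segment of $b$.

By Lemma 6.1, $X=j(h)(a_0)\cap\eta$ for some $h\in K$ and $a_0\in\eta^{<\omega}$. Let $Y\in\mathcal P(\kappa)\cap K$ code $h$. Put $N=N(\kappa,Y)$ and
$$H=\{j(F)(a):F\in N,\ \operatorname{dom}F=\kappa^{<\omega},\ a\in\eta^{<\omega}\}.$$
Then $H\prec j(N)$, because $N$ satisfies choice.

The closure of $\eta$ gives $H\cap j(\kappa)=\eta$. For $\alpha<\eta$, $H$ contains an enumeration of $V_\alpha^M$ of length less than $j(\kappa)$, and this length is therefore less than $\eta$. It follows that $H\cap V^M_{j(\kappa)}=V^M_\eta$.

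The transitive collapse of $H$ is thus an inner model containing $V_\eta^M$, $j(w)\cap V_\eta^M$, $j(Q)\cap V_\eta^M$ and $X$. So it contains $D$. Hence $D=D^*\cap V_\eta^M$ for some $D^*\in H$ that is dense open in $j(Q)$.

Write $D^*=j(F)(a)$, where $a\in\eta^{<\omega}$ and $F\in N$ takes only dense open values. By the claim, some $q_{E'}$ lies in $D^*$. Its rank is less than $\eta$, so it lies in $D$. This contradicts the choice of $D$. ∎

Lemma 6.3 also allows us to pass from old dense sets to arbitrary ones.

**Lemma 6.4.** *$Q$ is $\kappa$-distributive.*

*Proof.* Let $p\in Q$ and $\rho<\kappa$, and let $D_\xi$ ($\xi<\rho$) be arbitrary dense open sets. We find an extension of $p$ that lies in every $D_\xi$. To pass through limit stages, we keep the construction outside a single old dense open set $E^*$.

For $\xi<\rho$, $u\in Q$ and $\nu<\kappa$, choose $s(\xi,u,\nu)\in D_\xi$ extending $u^\frown\nu$. Apply Lemma 6.3 to the image of a measure on $\kappa$ under $\nu\mapsto s(\xi,u,\nu)$. This gives an old dense open set $E(\xi,u)$ that omits $s(\xi,u,\nu)$ for unboundedly many $\nu$.

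By Lemma 6.2(b), one old sequence of dense open sets lists all the $E(\xi,u)$. Let $E_\nu$ be the intersection of its first $\nu$ terms. The sequence $\langle E_\nu:\nu<\kappa\rangle$ is old, and its terms are dense open by Lemma 6.2(c). Moreover,
$$\text{for all }\xi\text{ and }u,\text{ there are unboundedly many }\nu\text{ with }s(\xi,u,\nu)\notin E_\nu.\tag{4}$$

For $s\in Q$ extending $p$, define its *checkpoints* $u_0\subsetneq u_1\subsetneq\cdots\subseteq s$ as follows.

* Put $u_0=p$, and take unions at limits.
* If $u_\xi\subsetneq s$, let $\nu$ be the entry of $s$ immediately after $u_\xi$. Let $v_\xi$ be the shortest initial segment of $s$ that extends $u_\xi{}^\frown\nu$ and belongs to $E_\nu$, if there is one.
* If $v_\xi$ exists and $v_\xi\subsetneq s$, let $u_{\xi+1}$ be $v_\xi$ followed by the next entry of $s$. Otherwise stop.

Call $s$ *deviant* if the last entry of some $u_{\xi+1}$ is nonzero. Let $E^*$ consist of the deviant nodes and the nodes incomparable with $p$.

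The set $E^*$ is old and open. It is also dense. Indeed, any $s\supseteq p$ has a last checkpoint $u_\xi$. Since every $E_\nu$ is dense, we can extend $s$ until it reaches $v_\xi$, and then append $1$. Let $C$ be the club given by Lemma 6.2(a) for $E^*$.

We now build nondeviant nodes $u_\xi$ ($\xi\le\rho$), starting from $u_0=p$, such that the checkpoints of $u_\xi$ are exactly the $u_\zeta$ with $\zeta\le\xi$.

Given $u_\xi$, use (4) to choose $\nu$ with $s(\xi,u_\xi,\nu)\notin E_\nu$, large enough that $C$ meets the interval $(\operatorname{rank}(u_\xi),\nu)$. Extend $s(\xi,u_\xi,\nu)$ to a member of $E_\nu$, and let $v$ be the shortest initial segment of that member which lies in $E_\nu$. Since $E_\nu$ is open, $v$ extends $s(\xi,u_\xi,\nu)$. Put $u_{\xi+1}=v^\frown0$. This node belongs to $D_\xi$ and has the required checkpoints.

At a limit $\xi\le\rho$, the union $u_\xi$ is critical, of some rank $\alpha\in C$. The set $E^*\cap V_\alpha$ is $\alpha$-old and dense open in $Q\cap V_\alpha$, and it contains no initial segment of $u_\xi$. So $u_\xi\in Q$.

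Thus $u_\rho$ extends $p$ and belongs to every $D_\xi$. ∎

Lemmas 6.3 and 6.4 prove Theorem C. ∎

**Remark.** The extension property holds at a $1$-extendible cardinal. Let $j:V_{\kappa+1}\to V_{\kappa'+1}$ be elementary with critical point $\kappa$, and let $Q\subseteq V_\kappa$ be $\kappa$-distributive. Then $j(Q)$ is $\kappa'$-distributive and $2^\kappa<\kappa'$. So some $q$ belongs to $j(D)$ for every dense open $D\subseteq Q$, and $\{X\subseteq Q:q\in j(X)\}$ is a $\kappa$-complete ultrafilter containing all these sets. The strength asked for in [BGH, Question 1] therefore lies between a Woodin cardinal and a $1$-extendible cardinal.
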